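# Positive product formulas for the root systems $A_2$ and $B_2$, and for rank-two $\beta$-addition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rösler, and Rösler and Voit, conjectured that Dunkl–Bessel functions and Heckman–Opdam hypergeometric functions satisfy a product formula with a probability measure for every nonnegative multiplicity. We prove both conjectures for $A_2$. For $A_{N-1}$ we prove both when $k\ge\frac12$ and one argument has rank at most two. For $B_2$ we prove the Bessel conjecture when $\max(k_1,k_2)\ge\frac12$.

## 1. The problem and the results

Fix a root system in $\mathbb R^N$ and a multiplicity $k\ge0$. Let $J_k(\lambda,x)$ be the Dunkl–Bessel function and $F_k(\lambda,x)$ the Heckman–Opdam hypergeometric function, both normalized to be $1$ at $x=0$. We say that $\Phi\in\{J_k,F_k\}$ has a *positive product formula at $(x,y)$* if there is a probability measure $\mu$ on $\{|z|\le|x|+|y|\}$ with
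$$\Phi(\lambda,x)\Phi(\lambda,y)=\int\Phi(\lambda,z)\,d\mu(z)\qquad\text{for all }\lambda\in\mathbb C^N.$$
This is conjectured to hold always, for $J_k$ in [R03] and for $F_k$ in [RV04]; see also the survey [RV]. In type $A$, with $\beta=2k$, it says that the $\beta$-addition and $\beta$-multiplication of spectra of Gorin and Marcus [GM] are given by probability distributions.

**Previous results.** Positivity is classical for the multiplicities of symmetric spaces, and in rank one (Gegenbauer; [FK]). The further results known to us are these.

* For $J_k$ with $k\equiv1$, it holds for all finite Coxeter groups [BBO].
* For $B_N$, let $k_1$ be the multiplicity of $\pm e_i$ and $k_2$ that of $\pm e_i\pm e_j$. Positivity holds for $J_k$ on the three half-lines $k_2\in\{\frac12,1,2\}$, $k_1\ge Nk_2-\frac12$ [R07]. There are analogues for $F_k$ [R10, V].
* For $J_k$, it holds after averaging $y$ over a sphere [R03].
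* In type $A_{N-1}$, it holds if $N-1$ coordinates of $y$ coincide. This follows from [An, OO]; see Lemma 5.
* For $A_2$, Dunkl [D] expressed the intertwining operator by a measure on unistochastic matrices, studied further in [DZ]. This measure is finite only for $k>\frac12$. Bakry and Zribi [BZ] proved a hypergroup property for the compact $A_2$ polynomials under a lower bound on the multiplicity.

**New results.**

**Theorem 1.** *For $A_2$ and every $k\ge0$, both $J_k$ and $F_k$ have a positive product formula at every $(x,y)$.*

**Theorem 2.** *For $A_{N-1}$ with $N\ge3$ and every real $k\ge\frac12$, both $J_k$ and $F_k$ have a positive product formula at $(x,y)$ whenever $N-2$ coordinates of $y$ coincide.*

**Theorem 3.** *For $B_2$ and all $k_1,k_2\ge0$ with $\max(k_1,k_2)\ge\frac12$, the function $J_k$ has a positive product formula at every $(x,y)$.*

To our knowledge, $A_2$ is the first irreducible root system of rank greater than one for which either conjecture is settled for all multiplicities. The range $k\ge\frac12$ of Theorem 1 is close to [D, BZ]; the range $0<k<\frac12$ needs a new argument. Theorem 2 gives positivity of $\beta$-addition for all $\beta\ge1$ and all rank-two perturbations, definite or not, in every dimension. We do not prove the conjectures for general root systems, and for $B_2$ the square $0<k_1,k_2<\frac12$ remains open.

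**Method.** We follow the strategy of [RV15], which goes back to [R07, R10]: prove a product formula in a family of geometric models, then interpolate the dimension by Carlson's theorem. With matrix models, the multiplicity of $e_i-e_j$ is tied to $\mathbb R$, $\mathbb C$ or $\mathbb H$. We use light cones instead, for which this multiplicity is itself a free dimension.

The interpolated densities cease to be integrable at $k=\frac12$. To go further, we integrate them along lines on which $z$ is constant and the relevant determinant has degree at most three. The resulting marginals stay nonnegative for all $k>0$.

## 2. Tools

We use Carlson's theorem [T, §5.81] in the following form.

**Lemma 1.** *Let $f$ be holomorphic near $\{\operatorname{Re}w\ge a\}$, with $|f(w)|\le C(1+|w|)^Ce^{C\operatorname{Re}w}$ there. If $f$ vanishes at all integers $\ge a$, then $f\equiv0$.*

The next lemma is the classical argument of Pringsheim and Landau.

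**Lemma 2.** *Let $\pi_k=\sum_{n\ge0}p_n\,(k_0-k)^n$, where the $p_n\ge0$ are measurable functions. Let $M$ be holomorphic on the disc $|k-k_0|<R$, and suppose $\int\pi_k=M(k)$ on some interval $(k_0-\delta,k_0)$. Then $k\mapsto\pi_k$ is holomorphic on the disc with values in $L^1$. For $k_0-R<k\le k_0$, the function $\pi_k$ is nonnegative and has integral $M(k)$.*

*Proof.* By Tonelli's theorem, the numbers $\|p_n\|_1$ are the Taylor coefficients of $M$ in powers of $k_0-k$. So the series converges in $L^1$ on the disc. ∎

Call a power series in $\tau$ *positive* if it has nonnegative coefficients and converges for $|\tau|<1$. Write $\mathrm B$ for the beta function.

**Lemma 3.** *Let $g(\omega,\tau)$ and $h(\omega,\tau)$ be positive series depending measurably on $\omega$. There is a series $\pi_k(\omega)=\sum_n p_n(\omega)(\frac32-k)^n$ with $p_n\ge0$ such that, as an identity in $[0,\infty]$,*
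$$\int_{-1}^1\big[(1-\tau^2)e^{-g}\big]^{k-3/2}h\,d\tau=\mathrm B(\tfrac12,k-\tfrac12)\,\pi_k(\omega)\qquad(\tfrac12<k\le\tfrac32).$$

*Proof.* Put $\sigma=\frac32-k$ and write $e^{\sigma g}h=\sum_jh_j(\omega,\sigma)\tau^j$. Each $h_j$ is a power series in $\sigma$ with nonnegative coefficients. Replace the integrand by its even part and integrate term by term. This gives the identity with
$$\pi_k=\sum_j h_{2j}\,\frac{(1/2)_j}{(k)_j}.$$
Finally, $1/(k)_j=\prod_{i=0}^{j-1}(\frac32+i-\sigma)^{-1}$ has nonnegative Taylor coefficients in $\sigma$. ∎

The function $J_k(\lambda,x)$ is jointly continuous in $k\ge0$ and $x$. By weak compactness, the set of $(k,x,y)$ at which it has a positive product formula is closed. The case $k=0$ is trivial, because $J_0=F_0$ is a Weyl group average of exponentials.

## 3. Type $A$: reduction to Jack polynomials

Let $P_\lambda$ be the Jack polynomial in $N$ variables with Jack parameter $1/k$, and put $R_\lambda=P_\lambda/P_\lambda(1^N)$. Write $e_m$ for the elementary symmetric polynomials. We use these standard facts [M, Ch. VI].

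* For $k>0$, $P_\lambda$ is the monomial symmetric function $m_\lambda$ plus a nonnegative combination of the $m_\nu$ with $\nu$ lower in dominance order.
* $P_{m\lambda}(1^N)$ grows polynomially in $m$.
* The coefficients of $R_\lambda$ are rational in $k$, with no poles in $\operatorname{Re}k>0$.
* $P_{\lambda+(1^N)}=e_NP_\lambda$ and $P_\lambda(x,0)=P_\lambda(x)$.

We regard $F_k$ and $J_k$ as functions on $\mathbb R^N$, exponential in the direction $(1^N)$. Then $R_\lambda(e^s)=F_k(\lambda+\rho,s)$, where $\rho=\frac k2(N-1,N-3,\dots,1-N)$ [BO].

**Lemma 4.** *Let $k>0$, $x=e^s$ and $r=e^{s'}$. Suppose that a compactly supported probability measure $\mu$ on $(0,\infty)^N$ satisfies*
$$R_\lambda(x)R_\lambda(r)=\int R_\lambda(z)\,d\mu(z)\quad\text{for all partitions }\lambda.\tag{1}$$
*Then $F_k$ has a positive product formula at $(s,s')$. If $F_k$ has one at $(\varepsilon s,\varepsilon s')$ for all $\varepsilon>0$, then $J_k$ has one at $(s,s')$.*

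*Proof.* Arrange all vectors decreasingly. Then $R_{m\lambda}(z)\ge z^{m\lambda}/P_{m\lambda}(1^N)$ and $R_{m\lambda}(x)\le x^{m\lambda}$. Apply (1) to $m\lambda$ and let $m\to\infty$. This gives $z^\lambda\le x^\lambda r^\lambda$ on the support of $\mu$, and for $\lambda=(1^N)$, (1) forces equality. So $\log z$ is majorized by $s+s'$, and $|\log z|\le|s|+|s'|$.

The function $F_k(\lambda,s)$ is entire in $\lambda$, and by [O, §6],
$$|F_k(\lambda,s)|\le\sqrt{N!}\,\max_{w\in S_N}e^{\operatorname{Re}\langle w\lambda,s\rangle}.$$
Write $\lambda=\rho+\sum_{j=1}^N m_j(1^j,0^{N-j})$. By (1), the product formula holds for all integers $m_j\ge0$. Lemma 1, applied to each $m_j$ in turn, gives it for all $\lambda$.

The last assertion follows from weak compactness and the locally uniform limit $F_k(\lambda/\varepsilon,\varepsilon s)\to J_k(\lambda,s)$ [dJ], as in [RV04]. ∎

For $x\in(0,\infty)^N$, $\tau>0$ and a probability vector $a$, let $T(x;\tau,a)$ be the vector of roots of
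$$\prod_i(t-x_i)\cdot\Big(1-(\tau-1)\sum_i\frac{a_ix_i}{t-x_i}\Big).$$
These are the eigenvalues of $X^{1/2}(I+(\tau-1)vv^T)X^{1/2}$, where $X=\operatorname{diag}x$ and $v_i=\sqrt{a_i}$. They therefore lie between $\min(1,\tau)\min x_i$ and $\max(1,\tau)\max x_i$.

Let $\operatorname{Dir}(k)$ be the Dirichlet law with all parameters equal to $k$. We include a proof of the known rank-one formula.

**Lemma 5.** *If $k>0$ and $a\sim\operatorname{Dir}(k)$, then $\mathbb E\,R_\lambda(T(x;\tau,a))=R_\lambda(x)R_\lambda(\tau,1^{N-1})$.*

*Proof.* Take distinct $x_i$, and put $x_0=0$. Let $(p_0,\dots,p_N)\sim\operatorname{Dir}(k)$. By the Dixon–Anderson formula [An], the roots $z$ of $\sum p_i/(t-x_i)$ have density
$$\text{const}\cdot|\Delta(x_0,\dots,x_N)|^{1-2k}\,|\Delta(z)|\prod_{i,j}|z_j-x_i|^{k-1}$$
on the interlacing region, where $\Delta$ is the Vandermonde product. By [OO, §6], the integral of $P_\lambda(z)$ against this density is $c_\lambda P_\lambda(x,0)$, with $c_\lambda$ independent of $x$.

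Write $p=(\tau,(1-\tau)a)$. Then $\tau\sim\operatorname{Beta}(k,Nk)$ is independent of $a\sim\operatorname{Dir}(k)$, and $z=T(x;\tau,a)$. Also $e_N(z)=\tau e_N(x)$.

Put $f_x(\tau)=\mathbb E_aP_\lambda(T(x;\tau,a))$, a polynomial in $x$ and $\tau$. Using the partition $\lambda+(m^N)$, we obtain
$$\mathbb E\,[\tau^mf_x(\tau)]=c_{\lambda+(m^N)}P_\lambda(x)\qquad(m\ge0).$$
Hence $f_x(\tau)/P_\lambda(x)$ does not depend on $x$. Let $x\to(1^N)$. ∎

## 4. Proof of Theorem 2

By Lemma 4 and homogeneity, it suffices to prove (1) for $r=(r_1,r_2,1^{N-2})$ with $r_1,r_2>0$.

### 4.1. A characteristic polynomial

Fix $x$, and put $D=X(t-X)^{-1}$. Let $v\in\mathbb R^N$, let $W$ be a real $N\times d$ matrix with rows $w_i$, and let $\kappa_1,\kappa_2\in\mathbb R$. Matrix norms are Hilbert–Schmidt norms. Define
$$\chi(t)=\det(t-X)\Big[(1-\kappa_1v^TDv)(1-\kappa_2\operatorname{tr}W^TDW)-\kappa_1\kappa_2|W^TDv|^2\Big].$$
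The terms $D_{ii}^2$ cancel. So $\chi$ is a monic polynomial in $t$, homogeneous of degree $N$ in $(t,x)$, and affine in each $x_i$. To find the coefficient of $\prod_{i\in K}x_i$, let $x_i\to\infty$ for $i\in K$ and set the other $x_i$ to $0$. This shows that the roots $z$ of $\chi$ satisfy
$$e_m(z)=\sum_{|K|=m}\prod_{i\in K}x_i\cdot\Big[\Big(1+\kappa_1\sum_Kv_i^2\Big)\Big(1+\kappa_2\sum_K|w_i|^2\Big)-\kappa_1\kappa_2\Big|\sum_Kv_iw_i\Big|^2\Big].\tag{2}$$

Suppose $1+\kappa_1|v|^2>0$, and put $S=(I+\kappa_1vv^T)^{1/2}$. Let $o_j$ be orthonormal eigenvectors of $SXS$, chosen measurably, with eigenvalues $u_j$. Then
$$\chi(t)=\prod_j(t-u_j)\cdot\Big(1-\kappa_2\sum_j\frac{u_j\,|W^TS^{-1}o_j|^2}{t-u_j}\Big).\tag{3}$$
Indeed, $\prod(t-u_j)=\det(t-X)(1-\kappa_1v^TDv)$, and the Sherman–Morrison formula gives
$$S^{-1}\big[SXS(t-SXS)^{-1}\big]S^{-1}=X^{1/2}(t-X^{1/2}S^2X^{1/2})^{-1}X^{1/2}=D+\frac{\kappa_1Dvv^TD}{1-\kappa_1v^TDv}.$$

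### 4.2. Integer $k$

Let $k\ge1$ be an integer and $d=2k$. Define a probability measure $\nu$ on pairs $(v,W)$ as follows. The vector $v$ has positive entries, and $(v_i^2)\sim\operatorname{Dir}(k)$. Given $v$, the matrix $W$ is uniform on the sphere $\{W^Tv=0,\ |W|=1\}$.

**Proposition 6.** *With $\kappa_i=r_i-1$, we have $\int R_\lambda(z)\,d\nu=R_\lambda(x)R_\lambda(r_1,r_2,1^{N-2})$.*

*Proof.* By (2), the difference of the two sides is a polynomial $g(r_1,r_2)$. To show that it vanishes, we take $\kappa_1=\kappa_2=1$ and let $(v,W)$ range over $(0,\infty)^N\times\mathbb R^{N\times d}$ with the measure
$$d\mathfrak m=\prod_i v_i^{d-1}\,dv\,dW.$$

*Step 1: a rotation symmetry.* On $\mathbb R\oplus\mathbb R^d\oplus\mathbb R$ put $\det(\alpha,b,\gamma)=\alpha\gamma-|b|^2$ and $\mathbf 1=(1,0,1)$. The group $O(d+1)$ acts by rotating $(\frac{\alpha-\gamma}2,b)$ and fixing $\alpha+\gamma$. It preserves $\det$ and $\mathbf 1$. Every element can be rotated to the form $(\alpha,0,\gamma)$, and we call these $\alpha,\gamma$ its eigenvalues. The group can exchange them.

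The vectors $Z_i=(v_i^2,v_iw_i,|w_i|^2)$ lie on the forward light cone $\det=0$. In these coordinates $\mathfrak m$ is a constant multiple of $\prod\delta(\det Z_i)\,dZ_i$, and the bracket in (2) is $\det(\mathbf 1+\sum_KZ_i)$. So both $\mathfrak m$ and $z$ are invariant under simultaneous rotation of the $Z_i$.

Put $Y=\sum Z_i$, let $r_1,r_2$ be the eigenvalues of $\mathbf 1+Y$, and set
$$G=R_\lambda(z)-R_\lambda(x)R_\lambda(r_1,r_2,1^{N-2}).$$
For $Y=(\alpha,b,\gamma)$, write
$$v=\sqrt\alpha\,v_0,\qquad W=v_0b^T/\sqrt\alpha+\sqrt{\gamma-|b|^2/\alpha}\;W_0.$$
Then $\mathfrak m=\text{const}\cdot(\det Y)^{k(N-1)-1}dY\otimes\nu(dv_0,dW_0)$. Hence the conditional mean of $G$ given $Y$ is continuous and rotation invariant on the open cone. At $Y=(r_1-1,0,r_2-1)$ it equals $g(r_1,r_2)$. It therefore equals $g(r_1,r_2)$ everywhere, and $g$ is symmetric.

*Step 2: two rank-one steps.* Put $W'=S^{-1}W$, $\tau_1=1+|v|^2$ and $\tau_2=1+|W'|^2$. Since $|W'|^2=|W|^2-|W^Tv|^2/\tau_1$, we have
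$$\tau_1\tau_2=\det(\mathbf 1+Y)=r_1r_2.$$
Also $d\mathfrak m=\tau_1^k\prod v_i^{d-1}dv\,dW'$. So, given $\tau_1$ and $\tau_2$, the vectors
$$a=\big(v_i^2/|v|^2\big)_i,\qquad c=\big(|W'^To_j|^2/|W'|^2\big)_j$$
are independent with law $\operatorname{Dir}(k)$. By (3), $z=T(T(x;\tau_1,a);\tau_2,c)$. By Lemma 5, the conditional mean of $R_\lambda(z)$ given $\tau_1,\tau_2$ is
$$R_\lambda(x)R_\lambda(\tau_1,1^{N-1})R_\lambda(\tau_2,1^{N-1}).$$
This applies also to $x=(1^N)$, for which the roots of $\chi$ are $(r_1,r_2,1^{N-2})$. Therefore $G$ has conditional mean zero given $\tau_1,\tau_2$.

*Step 3.* By Steps 1 and 2,
$$\int g(r_1,r_2)\,\tau_1^p\,(r_1r_2)^qe^{-r_1r_2}\,d\mathfrak m=0\qquad(p,q=0,1,2,\dots).$$
These integrals converge because $r_1r_2\ge|v|^2+|W|^2$.

Averaging over rotations replaces $\tau_1^p$ by $\mathbb E(\theta r_1+(1-\theta)r_2)^p$, where $\theta\sim\operatorname{Beta}(k,k)$. This is a symmetric form of degree $p$ whose coefficient of $r_1^p$ is nonzero. By triangularity, the products of these forms with the powers $(r_1r_2)^q$ span all symmetric polynomials. Thus $\int g^2e^{-r_1r_2}d\mathfrak m=0$, and $g=0$. ∎

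### 4.3. Real $k\ge\frac12$

For a unit vector $\zeta\in\mathbb R^N$, put
$$p_\zeta(t)=\sum_j\zeta_j^2\prod_{i\ne j}t_i.$$
Szegő's theorem, in the form of [SS, Theorem 1.1′] for the $N$-cycle, says that $e_{N-1}(t)^{-k}$ is completely monotone on $(0,\infty)^N$ for $k\ge\frac12$. Rescale the variables, and take a limit if some $\zeta_j$ vanishes. It follows that $p_\zeta(1^N+t)^{-k}$ is the Laplace transform of a random vector $\eta\in[0,\infty)^N$.

For a multi-index $m$, homogeneity of $p_\zeta$ gives
$$\mathbb E\big[\eta^me^{-s\sum\eta_j}\big]=(1+s)^{-k(N-1)-|m|}\,\mathbb E\,\eta^m.$$
In particular $\sum\eta_j>0$ almost surely. Let $\operatorname{Sz}(k,\zeta)$ be the law of $c=\eta/\sum\eta_j$. Integrating against $s^{|m|-1}ds$ for $m\neq0$ gives
$$\mathbb E\,c^m=\mathbb E\,\eta^m\big/(k(N-1))_{|m|}.\tag{4}$$
The numerator is a polynomial in $k$ and the $\zeta_j^2$, because $p_\zeta(1^N)=1$.

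We now define $\mu$. Choose $a\sim\operatorname{Dir}(k)$ and put $v_i=\sqrt{a_i}$. Form $S,u_j,o_j$ with $\kappa_1=r_1-1$, and put $\zeta_j=\langle v,o_j\rangle$. Given $a$, choose $c\sim\operatorname{Sz}(k,\zeta)$. Let $\mu$ be the law of
$$z=T(u;r_2,c).$$
It is a compactly supported probability measure on $(0,\infty)^N$.

For integer $k$, this is the law of $z$ in Proposition 6. To see this, let $W$ have density proportional to $e^{-|W|^2}$ on $\{W^Tv=0\}$. Then $(|W^To_j|^2)_j$ has Laplace transform
$$\det\big(I+\operatorname{diag}(t)(I-\zeta\zeta^T)\big)^{-k}=p_\zeta(1^N+t)^{-k}.$$
Now normalize $W$ and use (3), noting that $S^{-1}W=W$.

Finally, consider the integral over the simplex
$$I(k)=\int\Big(\mathbb E[R_\lambda(z)\mid a]-R_\lambda(x)R_\lambda(r)\Big)\prod_ia_i^{k-1}\,da.$$
The function $R_\lambda(z)$ is a polynomial in $u$ and $c$. By (4), the bracket is a finite sum of bounded functions of $a$ times rational functions of $k$ with no poles in $\operatorname{Re}k>0$. So $I$ extends holomorphically to $\operatorname{Re}k>0$ and is polynomially bounded on $\operatorname{Re}k\ge1$. It vanishes at the positive integers by Proposition 6. By Lemma 1 it vanishes identically. This proves (1), and hence Theorem 2. ∎

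## 5. Proof of Theorem 1

Let $N=3$. Theorem 2 covers $k\ge\frac12$, so it remains to prove (1) for $0<k<\frac12$. We may assume $r_3=1$.

### 5.1. An explicit density

First let $k\ge2$ be an integer and $(v,W)\sim\nu$. Define a $3\times3$ matrix $b$, with all row and column sums equal to $1$, by
$$b_{i1}=v_i^2,\qquad b_{i2}=|w_i|^2,\qquad b_{i3}=1-b_{i1}-b_{i2}.$$
Since $\sum v_iw_i=0$, formula (2) becomes
$$e_1(z)=\sum_{i,j}b_{ij}x_ir_j,\qquad e_2(z)=e_3(x)e_3(r)\sum_{i,j}\frac{b_{ij}}{x_ir_j},\qquad e_3(z)=e_3(x)e_3(r).\tag{5}$$
So $z=z(b)$ depends only on $b$. Put $p_i=b_{i1}b_{i2}$ and
$$Q(b)=2(p_1p_2+p_1p_3+p_2p_3)-p_1^2-p_2^2-p_3^2.$$
In the four-dimensional affine space of matrices with row and column sums $1$, let
$$U=\{b:\ b_{i1},b_{i2}>0\text{ for all }i,\ \ Q(b)>0\}.$$
This set is open and bounded, and $Q\le1$ on it. If some $p_i=0$, then $Q\le0$. Hence $Q=0$ on $\partial U$.

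We claim that the law of $b$ is proportional to $Q^{k-3/2}db$ on $U$. Fix $v$ and put $q_i=v_iw_i$. Lebesgue measure on $\{W^Tv=0\}$ is $(v_1v_2v_3)^{-d}dq_1dq_2$. The Gram determinant of $q_1,q_2$ is $Q/4$, where $p_i=|q_i|^2$. So $dq_1dq_2$ pushes forward to $\text{const}\cdot Q^{(d-3)/2}dp_1dp_2dp_3$.

Passing to the variables $b_{i2}=p_i/b_{i1}$ and restricting to $|W|=1$ gives the conditional density
$$\text{const}\cdot\prod_i b_{i1}^{1-k}\,Q^{k-3/2},$$
with a constant independent of $v$. Multiplying by the Dirichlet density of $(b_{i1})$ proves the claim. This is the measure of [D, DZ].

By the claim and continuity, $z(b)$ lies in a fixed compact subset of $(0,\infty)^3$ for all $b\in U$.

To compute the mass for real $k$, use the coordinates of [DZ]: $b_{11}=u$, $b_{12}=s(1-u)$ and $b_{21}=t(1-u)$, with $u,s,t\in(0,1)$. Then
$$Q=(1-u)^2\Big[4ust(1-s)(1-t)-\big(b_{22}-(1-s)(1-t)-ust\big)^2\Big].$$
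Integrating first in $b_{22}$ gives, for $k>\frac12$,
$$\int_UQ^{k-3/2}db=\mathrm B(\tfrac12,k-\tfrac12)M(k),\qquad M(k)=4^{k-1}\mathrm B(k,2k)\mathrm B(k,k)^2.\tag{6}$$
Since $Q\le1$, Proposition 6 and Lemma 1 now give
$$\int_U\big[R_\lambda(z(b))-R_\lambda(x)R_\lambda(r)\big]Q^{k-3/2}db=0\qquad(k>\tfrac12).\tag{7}$$

### 5.2. Passing below $k=\frac12$

Choose nonzero vectors $\xi,\xi'\in\mathbb R^3$ with
$$\sum\xi_i=\sum\xi_ix_i=0,\qquad\sum\xi'_j=\sum\xi'_j/r_j=0.$$
The matrix $C=\xi\xi'^T$ has zero row and column sums. By (5), $z$ is constant on each line $b+\mathbb RC$.

The coefficient of $t^4$ in $Q(b+tC)$ is $(\xi'_1\xi'_2)^2$ times
$$2\sum_{i<j}\xi_i^2\xi_j^2-\sum\xi_i^4.$$
By Heron's factorization, this expression is divisible by $\xi_1+\xi_2+\xi_3$, so it is zero. Thus $Q$ has degree at most three on each of these lines.

Such a line meets $U$ in a union of bounded components of $\{Q>0\}$, and a polynomial of degree at most three has at most one such component. Index the lines that meet $U$ by $\omega$, and parametrize each intersection affinely by $\tau\in(-1,1)$. With a suitable orientation,
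$$Q=(1-\tau^2)\,A\,(1-\varepsilon\tau),\qquad db=L\,d\tau\,d\omega,$$
where $0<A\le1$, $0\le\varepsilon\le1$ and $L>0$ depend only on $\omega$.

Lemma 3 applies with $g=-\log A-\log(1-\varepsilon\tau)$ and $h=L$. It yields
$$\pi_k(\omega)=L\,A^{k-3/2}\,{}_2F_1\Big(\tfrac34-\tfrac k2,\ \tfrac54-\tfrac k2;\ k;\ \varepsilon^2\Big).$$
By (6), $\int\pi_k\,d\omega=M(k)$ for $\frac12<k\le\frac32$. The function $M$ is holomorphic on $\operatorname{Re}k>0$. Apply Lemma 2 with $k_0=R=\frac32$. It shows that $\pi_k\,d\omega/M(k)$ is a probability measure for every $0<k\le\frac32$, and that
$$k\longmapsto\int\big[R_\lambda(z(\omega))-R_\lambda(x)R_\lambda(r)\big]\pi_k(\omega)\,d\omega$$
is holomorphic on $|k-\frac32|<\frac32$. By (7), this function vanishes on $(\frac12,\frac32]$, hence identically.

So the image of $\pi_k\,d\omega/M(k)$ under $z$ satisfies (1). Lemma 4 completes the proof. ∎

## 6. Proof of Theorem 3

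Rotation by $\pi/4$ exchanges $k_1$ and $k_2$. By this symmetry and the closedness noted in §2, it suffices to treat $k_1>0$, $k_2>\frac12$, and $x,y$ off the reflecting lines.

Put $\varphi(w)={}_0F_1(k_1+k_2+\frac12;w)$. We use the following formula from [AD, §2], where the names $k_1,k_2$ are interchanged:
$$J_k(\lambda,x)=\mathbb E\,\varphi\Big(\tfrac18\big[|x|^2|\lambda|^2+4u_1x_1x_2\lambda_1\lambda_2+u_2(x_1^2-x_2^2)(\lambda_1^2-\lambda_2^2)\big]\Big).\tag{8}$$
Here $u_1,u_2$ are independent, and $u_i$ has density proportional to $(1-u^2)^{k_i-1}$ on $(-1,1)$.

### 6.1. Integer multiplicities

Let $k_1,k_2\ge2$ be integers. Put $n_i=2k_i+1$ and $n=n_1+n_2$. Give $\mathbb R\oplus\mathbb R^{n_1}\oplus\mathbb R^{n_2}$ the Lorentz form $\langle\cdot,\cdot\rangle$ of signature $(1,n)$. The orbits of $O(n_1)\times O(n_2)$ on the forward light cone are
$$\mathcal O_x=\big\{(|x|^2,\xi_1,\xi_2):\ |\xi_1|=2|x_1x_2|,\ |\xi_2|=|x_1^2-x_2^2|\big\}.$$
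They correspond bijectively to the Weyl group orbits in $\mathbb R^2$. For real $\lambda$ and $\Lambda\in\frac18\mathcal O_\lambda$, formula (8) says
$$J_k(\lambda,x)=\mathbb E\,\varphi(\langle X,\Lambda\rangle),\qquad X\text{ uniform on }\mathcal O_x.$$
Up to normalization, $\varphi(\langle X,\Lambda\rangle)$ is the light-cone kernel of Kobayashi and Mano [KM].

Take $X\in\mathcal O_x$ and $Y\in\mathcal O_y$ independent and uniform. Then $s=\langle X,Y\rangle>0$ almost surely. The space $\{X,Y\}^\perp$ is negative definite of dimension $n-1$. Choose $\theta$ uniformly on its unit sphere, and put
$$Z=X+Y+\sqrt{2s}\,\theta.$$
Then $\langle Z,Z\rangle=0$ and $\langle Z,X\rangle=\langle Z,Y\rangle=s$. So $Z\in\mathcal O_z$ for some $z$.

Let $\alpha=\langle X,\Lambda\rangle$ and $\gamma=\langle Y,\Lambda\rangle$. Since $\Lambda$ is null, its projection to $\{X,Y\}^\perp$ has length $\sqrt{2\alpha\gamma/s}$. Hence
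$$\langle Z,\Lambda\rangle=\alpha+\gamma+2\sqrt{\alpha\gamma}\,\theta_1,$$
where $\theta_1$ is a coordinate of a uniform point of $S^{n-2}$. Gegenbauer's product formula for $\varphi={}_0F_1(\frac{n-1}2;\cdot)$ gives $\mathbb E_\theta\,\varphi(\langle Z,\Lambda\rangle)=\varphi(\alpha)\varphi(\gamma)$. The law of $Z$ is invariant under $O(n_1)\times O(n_2)$. Therefore
$$J_k(\lambda,x)J_k(\lambda,y)=\mathbb E\,J_k(\lambda,z),\tag{9}$$
first for real $\lambda$ and then, by analyticity, for all $\lambda$.

The projection of $(1,0,0)$ to $\{X,Y\}^\perp$ has squared length $2|x|^2|y|^2/s-1$. So the time coordinate of $\sqrt{2s}\,\theta$ is at most $2|x||y|$, and $|z|\le|x|+|y|$.

### 6.2. Coordinates independent of the dimension

Let $G_i$ be the $3\times3$ Gram matrix of the $\mathbb R^{n_i}$-components of $X,Y,Z$. Put $t=(|x|^2,|y|^2,|z|^2)^T$. Let $H$ be the $3\times3$ matrix with zero diagonal and all other entries $1$. Then
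$$G_1=tt^T-G_2-sH.\tag{10}$$
The first two diagonal entries of each $G_i$ are fixed by $x$ and $y$. As coordinates we use $s$ and
$$\omega=\big(t_3,(G_2)_{12},(G_2)_{13},(G_2)_{23},(G_2)_{33}\big).$$
They range over $\mathcal D=\{G_1>0,\ G_2>0\}$, which does not depend on $k$. The upper $2\times2$ minor of $G_1+G_2$ shows that $0<s<2t_1t_2$ on $\mathcal D$. Note that $z$, taken in the Weyl chamber, depends only on $\omega$.

Write $\sigma_m=2\pi^{m/2}/\Gamma(m/2)$. Consider three vectors in $\mathbb R^m$, the first two uniform on given spheres and the third distributed by Lebesgue measure. By Gram–Schmidt, their Gram matrix $G=(g_{ij})$ has density
$$\frac{\sigma_{m-1}\sigma_{m-2}}{2\sigma_m}(g_{11}g_{22})^{1-m/2}(\det G)^{(m-4)/2}$$
in $(g_{12},g_{13},g_{23},g_{33})$. Given $X,Y$, the law of $Z$ is
$$\sigma_{n-1}^{-1}(2s)^{(5-n)/2}\,\delta(\langle Z,Z\rangle)\,\delta(\langle Z,X\rangle-s)\,\delta(\langle Z,Y\rangle-s)\,dZ.$$
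The three delta functions eliminate the third column of $G_1$ with Jacobian one. The change from $(G_1)_{12}$ to $s$ also has Jacobian one. So the density of $(\omega,s)$ is proportional to
$$s^{3/2-k_1-k_2}(\det G_1)^{k_1-3/2}(\det G_2)^{k_2-3/2}.$$
It is positive on all of $\mathcal D$. Hence $|z|\le|x|+|y|$ on $\mathcal D$, and $\mathcal D$ is bounded.

We have $\det G_i\le\det(tt^T-sH)$, and the latter polynomial vanishes at $s=0$. So there is a constant $K$ such that
$$D_i:=\det G_i/(Ks)\le1\quad\text{on }\mathcal D.$$
The density of $(\omega,s)$ is then $w_k/M(k)$, where
$$w_k=D_1^{k_1-3/2}D_2^{k_2-3/2}s^{-3/2},\qquad M(k)=\frac{c_0c_1^{k_1}c_2^{k_2}}{\Gamma(k_1+k_2+\frac12)}\prod_{i=1}^2\frac{\Gamma(k_i)\Gamma(k_i-\frac12)}{\Gamma(k_i+\frac12)},$$
and $c_0,c_1,c_2>0$ do not depend on $k$.

Let $f_k(\omega)$ be any Taylor coefficient in $\lambda$ of $J_k(\lambda,z)-J_k(\lambda,x)J_k(\lambda,y)$. By (8), it is a finite sum of bounded functions of $\omega$ times rational functions of $k$. Their denominators are products of factors $k_i+a$ and $k_1+k_2+a$ with $a>0$. By (9), for integers $k_1,k_2\ge2$,
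$$\int_{\mathcal D}w_k=M(k),\qquad\int_{\mathcal D}f_k\,w_k=0.\tag{11}$$

### 6.3. Continuation to $k_1,k_2>\frac12$

For $\operatorname{Re}k_i\ge2$ we have $|w_k|\le w_{(2,2)}$, which is integrable. By Stirling's formula, $M$ satisfies the bound of Lemma 1 in each variable when the other is fixed. Applying Lemma 1 twice gives (11) for all real $k_1,k_2\ge2$.

Since $D_i\le1$, the expansion of $D_i^{k_i-3/2}$ in powers of $3-k_i$ has nonnegative coefficients. Also $M$ is holomorphic where both $\operatorname{Re}k_i>\frac12$. Apply Lemma 2 with $k_0=3$ and $R=\frac52$, first in $k_2$ and then in $k_1$. Together with the identity theorem, this gives (11) for all $k_1,k_2>\frac12$.

### 6.4. Continuation to $k_1>0$

Fix $k_2>\frac12$. Fix $\omega$ with $(\omega,s_*)\in\mathcal D$ for some $s_*$, and regard $G_1$ as a function of $s$ by (10).

The matrix $H$ has eigenvalues $2,-1,-1$. Diagonalize it simultaneously with the positive definite matrix $G_1(s_*)$. This gives
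$$\det G_1(s)=2(s-s_1)(s-s_2)(s_3-s),\qquad s_1\le s_2<s_*<s_3.$$
Moreover, $G_1(s)$ is positive definite exactly on $(s_2,s_3)$, and it has two negative eigenvalues exactly when $s<s_1$. The matrix $G_1(0)=tt^T-G_2$ is negative definite on the plane $t^\perp$. Therefore $s_1>0$.

Parametrize $(s_2,s_3)$ by $s=s_0-L\tau$, where $s_0$ is its midpoint and $-1<\tau<1$. Then $w_k\,ds=[(1-\tau^2)e^{-g}]^{k_1-3/2}h\,d\tau$, with
$$e^{-g}=\frac{2L^2}K\Big(1-\frac{s_1}s\Big),\qquad h=L\Big(\frac{\det G_2}K\Big)^{k_2-3/2}s^{-k_2}.$$
Every negative power of $s_0-L\tau$ is a positive series, so $h$ is one. Also
$$g=\text{const}+\sum_{l\ge1}\frac1l\Big(\frac{s_1}s\Big)^l.$$
Since $0<s_1\le s_0-L$, this converges for $|\tau|<1$, and its nonconstant coefficients are nonnegative. Its constant term is $-\log D_1(\omega,s_0)\ge0$. So $g$ is a positive series too.

Lemma 3 now supplies a series $\pi_{k_1}(\omega)$. By (11), for $\frac12<k_1\le\frac32$,
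$$\int\pi_{k_1}\,d\omega=\frac{M(k)}{\mathrm B(\frac12,k_1-\frac12)},\qquad\int f_k\,\pi_{k_1}\,d\omega=0.$$
In the quotient, the factor $\Gamma(k_1-\frac12)$ cancels. What remains is holomorphic for $\operatorname{Re}k_1>0$ and positive for $k_1>0$. By Lemma 2 with $k_0=R=\frac32$, both identities hold for all $0<k_1\le\frac32$, with $\pi_{k_1}\ge0$.

Thus, for every $k_1>0$ and $k_2>\frac12$, we have a probability measure on $\{|z|\le|x|+|y|\}$ for which all Taylor coefficients in $\lambda$ of the two sides of (9) agree. Both sides are entire in $\lambda$, so (9) holds. ∎
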